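\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\def\cH{\mathcal H}
\def\cP{\mathcal P}
\def\CSP{\mathsf{CSP}}
\def\pr{\mathsf{pr}}
\def\Add{\mathsf{Add}}
\def\ba{\mathbf a}
\def\be{\mathbf e}
\def\bu{\mathbf u}
\def\bv{\mathbf v}
\def\bw{\mathbf w}
\def\bx{\mathbf x}
\def\by{\mathbf y}
\def\bz{\mathbf z}
\newcommand{\SP}[1]{\langle #1\rangle}

\title{Counting CSP Modulo 2: From Parity to Satisfiability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kazeminia and Bulatov (STACS 2025) proved that the parity of the number of solutions of a Constraint Satisfaction Problem (CSP) can be found efficiently if the relations definable with parity quantifiers share a Mal'tsev polymorphism. Their algorithm eliminates the variables one at a time and uses special procedures to filter a compact representation of the solutions. We give a short, self-contained proof in which these procedures are not needed. We add one unary constraint per variable, in such a way that the new instance is satisfiable exactly when the original one has an odd number of solutions. The unary constraints are found by the ordinary decision algorithm. For $n$ variables and $m$ constraints, the running time drops from $O(mn^4+n^5)$ to $O(mn^2+n^3)$.
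\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Counting the solutions of a Constraint Satisfaction Problem (CSP) modulo a prime can be easy even when counting them exactly is hard, because large groups of solutions may cancel. An algorithm has to detect these cancellations without listing the solutions. This paper concerns a general algorithm of this kind for the prime 2, due to Kazeminia and Bulatov~\cite{KB25}.

\vspace{3mm}\noindent
\textbf{The CSP and its counting versions.}
Fix a relational structure $\cH$, that is, a finite nonempty set $H$ with finitely many relations on it. An instance of $\CSP(\cH)$ has variables $x_1,\dots,x_n$ and $m$ \emph{constraints}. Each constraint requires a tuple of variables, its \emph{scope}, to take a value in a specified relation of $\cH$. The solutions form a relation $R\subseteq H^n$. The problem $\CSP(\cH)$ asks whether $R\ne\emptyset$, the problem $\#\CSP(\cH)$ asks for $|R|$, and $\#_p\CSP(\cH)$ asks for $|R|$ modulo $p$.

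\vspace{3mm}\noindent
\textbf{Mal'tsev constraints.}
Bulatov and Dalmau~\cite{BD06} solved $\CSP(\cH)$ for structures with a Mal'tsev polymorphism by adding the constraints one by one to a small representation of the solution set. Dyer and Richerby~\cite{DR13} developed a variant of these representations, called \emph{frames}, for their proof of Bulatov's dichotomy for $\#\CSP(\cH)$~\cite{Bul13}. They add a constraint in time $O(n^4)$. Lagerkvist~\cite{Lag26} recently lowered this to $O(n^2)$. Cai and Chen~\cite{CC17} used such representations for complex-weighted counting, where they process partial sums from the last variable to the first.

\vspace{3mm}\noindent
\textbf{Earlier work on modular counting.}
The complexity of $\#_p\CSP(\cH)$ is known for two-element structures~\cite{Fab08} and for graphs~\cite{BK22}. For general structures, Kazeminia and Bulatov introduced the set $\SP\cH_2$ of relations definable in $\cH$ with the quantifier ``for an odd number of'' (see Section~\ref{sec:prelim}). Their main algorithmic result is the following. It also supplies tractable cases in their later work on 3-element and conservative domains~\cite{BK26}.

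\begin{theorem}[{\cite[Theorem~3.2 and Section~7]{KB25}}]\label{the:KB}
If $\cH$ is 2-rigid and strongly 2-rectangular, and some Mal'tsev operation preserves all relations of $\SP\cH_2$, then $\#_2\CSP(\cH)$ has an algorithm with running time $O(n^5)$.
\end{theorem}

The bound counts $n$ rounds of cost $O(n^4)$, which start once a frame of $R$ has been built in time $O(mn^4)$. Thus the total is $O(mn^4+n^5)$. Some dependence on $m$ is necessary, since with relations of large arity the input may be longer than $n^5$.

Each round in~\cite{KB25} replaces the current relation by the set of its prefixes, one coordinate shorter, that have an odd number of extensions. The bulk of the proof constructs a frame of this set. It uses two purpose-built procedures, one to find witnesses and one to test their equivalence, and these call routines from~\cite{DR13} that fix a coordinate, fix a prefix, and project.

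\vspace{3mm}\noindent
\textbf{Our results.}
We prove Theorem~\ref{the:KB} in the following stronger form.

\begin{theorem}\label{the:main}
If some Mal'tsev operation preserves all relations of $\SP\cH_2$, then $\#_2\CSP(\cH)$ can be solved in time $O(mn^2+n^3)$. Building a frame of the solution set takes time $O((m+1)n^2)$, and the rest takes time $O(n^3)$.
\end{theorem}

We take two ideas from~\cite{KB25}: to work through the odd prefixes from the last variable to the first, and to read the parity of the number of extensions from the size of a frame class. The new point is that no variable has to be eliminated. If all $n$ coordinates are kept, the $k$th filtering step is just a unary constraint on $x_k$, and the answer is whether any solution survives (Lemma~\ref{lem:odd}). The whole algorithm is then $m+n$ calls to the one routine that the decision problem already needs, namely adding a constraint. Nothing has to be fixed, projected, or filtered separately. In fact, any decision algorithm for Mal'tsev constraints can be used as a black box (Remark~\ref{rem:oracle}).

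The routine for adding a constraint is Lagerkvist's, and we claim no novelty for it. We prove it in a condensed form in Section~\ref{sec:add}, so that our proof of Theorem~\ref{the:main} relies on no outside result.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}\label{sec:prelim}

We write $[n]=\{1,\dots,n\}$ and $[0]=\emptyset$, and we assume $n\ge1$. For $\bx\in H^n$ and $I\subseteq[n]$, the $i$th entry of $\bx$ is $\bx[i]$ and its restriction to $I$ is $\pr_I\bx$. In particular, $\pr_{[k]}\bx$ is the \emph{prefix} of length $k$. Running times refer to a random access machine, and their constants depend on $\cH$.

\vspace{3mm}\noindent
\textbf{Modular definitions.}
The formula $\exists^{\equiv2}y_1,\dots,y_s\,\Phi$ holds when an odd number of assignments to $y_1,\dots,y_s$ satisfy $\Phi$. The set $\SP\cH_2$ consists of the relations defined by a conjunction of equalities and relations of $\cH$, preceded by any number of such quantifiers. It contains the solution set of every instance, and it is closed under $\exists^{\equiv2}$.

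\vspace{3mm}\noindent
\textbf{Mal'tsev polymorphisms.}
An operation $f:H^3\to H$ is \emph{Mal'tsev} if
\[
f(a,b,b)=f(b,b,a)=a\qquad\text{for all }a,b\in H.
\]
It is applied to tuples coordinatewise. It \emph{preserves}, or is a \emph{polymorphism} of, a relation $S$ if $f(\bx,\by,\bz)\in S$ whenever $\bx,\by,\bz\in S$. From now on $f$ is a fixed Mal'tsev operation that preserves all of $\SP\cH_2$, and relations preserved by $f$ are called \emph{invariant}. Intersections of invariant relations are invariant, and so are their images and preimages under projections.

The other two hypotheses of Theorem~\ref{the:KB} will not be used. They say that $\cH$ has no automorphism of order 2, and that the relations of $\SP\cH_2$ are rectangular, which already follows from the existence of $f$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{An Algorithm for Parity}

\subsection{Frames}

Let $S\subseteq H^n$ and $i\in[n]$. An \emph{$i$-pair} of $S$ is a pair $(\bx,\by)$ of tuples from $S$, possibly equal, that agree on $[i-1]$. Its \emph{type} is $(i,\bx[i],\by[i])$. Put
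\[
N_i(S,a)=\{b\in H\mid S\text{ has an $i$-pair of type }(i,a,b)\}.
\]
A \emph{frame} of $S$ is a table $F$ indexed by $[n]\times H\times H$. The entry $F(i,a,b)$ is an $i$-pair of $S$ of type $(i,a,b)$ if there is one, and is $\bot$ otherwise. So $F$ has $O(n)$ entries, it displays all the sets $N_i(S,a)$, and all its entries are $\bot$ exactly when $S=\emptyset$. This notion and the next lemma go back to~\cite{BD06,DR13}.

\begin{lemma}\label{lem:shift}
Let $S\subseteq H^n$ be invariant and $\bx\in S$. If $(\bu,\bv)$ is an $i$-pair of $S$, then $f(\bx,\bu,\bv)$ lies in $S$ and agrees with $\bx$ on $[i-1]$. If also $\bu[i]=\bx[i]$, then its $i$th entry is $\bv[i]$. Consequently,
\begin{equation}\label{equ:next}
N_i(S,\bx[i])=\{\by[i]\mid \by\in S,\ \pr_{[i-1]}\by=\pr_{[i-1]}\bx\}.
\end{equation}
\end{lemma}

\begin{proof}
Use $f(a,b,b)=a$ in the coordinates before $i$, and $f(b,b,a)=a$ in coordinate $i$. Taking $\by=f(\bx,\bu,\bv)$ gives the inclusion $\subseteq$ in~\eqref{equ:next}. The other inclusion holds by definition.
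\end{proof}

We need only one operation on frames. It is constructed in Section~\ref{sec:add}.

\begin{proposition}[see~\cite{Lag26}]\label{pro:add}
Let $F$ be a frame of an invariant relation $S\subseteq H^n$, and let $C$ be a constraint whose arity is at most a fixed number $r$. A frame $\Add(F,C)$ of $\{\bx\in S\mid\bx\text{ satisfies }C\}$ can be computed in time $O(n^2)$.
\end{proposition}

\subsection{The Algorithm}

Fix an $n$-ary relation $R\in\SP\cH_2$. Call a tuple of length $k$, where $0\le k\le n$, \emph{odd} if it is a prefix of an odd number of members of $R$. The odd tuples of length $n$ are the members of $R$, and the empty tuple is odd exactly when $|R|$ is odd. Sorting the extensions of a tuple $\ba$ of length less than $n$ by their next entry, we get
\begin{equation}\label{equ:odd}
\ba\text{ is odd}\quad\Longleftrightarrow\quad(\ba,b)\text{ is odd for an odd number of }b\in H.
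\end{equation}
Define relations $R=S_n\supseteq S_{n-1}\supseteq\dots\supseteq S_0$, all of arity $n$, by
\[
S_k=\{\bx\in H^n\mid \pr_{[j]}\bx\text{ is odd for all }j=k,\dots,n\}.
\]
The odd tuples of length $j\ge1$ form the relation $\exists^{\equiv2}x_{j+1},\dots,x_n\,R(x_1,\dots,x_n)$, which lies in $\SP\cH_2$ and is therefore invariant. Hence $S_1,\dots,S_n$ are invariant, and so is $S_0$, which equals $S_1$ or $\emptyset$. The following lemma is all the counting that we need.

\begin{lemma}\label{lem:odd}
\textup{(a)} For $0\le k\le n$, the odd tuples of length $k$ are precisely the prefixes of length $k$ of the members of $S_k$. In particular, $|R|$ is odd if and only if $S_0\neq\emptyset$.\\[1mm]
\textup{(b)} For $k\in[n]$, let $U_k=\{a\in H\mid |N_k(S_k,a)|\text{ is odd}\}$. Then
\[
S_{k-1}=\{\bx\in S_k\mid\bx[k]\in U_k\}.
\]
\end{lemma}

\begin{proof}
(a) These prefixes are odd by the definition of $S_k$. Conversely, by~\eqref{equ:odd} an odd tuple of length less than $n$ can be extended by one entry so that it stays odd. Repeating this extends any odd tuple of length $k$ to a member of $S_k$.

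(b) Let $\bx\in S_k$ and $\ba=\pr_{[k-1]}\bx$, so that $\bx\in S_{k-1}$ if and only if $\ba$ is odd. By (a), the tuple $(\ba,b)$ is odd if and only if it is a prefix of a member of $S_k$. By~\eqref{equ:next}, this happens if and only if $b\in N_k(S_k,\bx[k])$. So by~\eqref{equ:odd}, $\ba$ is odd if and only if $\bx[k]\in U_k$.
\end{proof}

\begin{example}
For $R=\{(0,0),(0,1),(1,2)\}$ we have $N_2(R,0)=N_2(R,1)=\{0,1\}$ and $N_2(R,2)=\{2\}$. Thus $U_2=\{2\}$ and $S_1=\{(1,2)\}$. Next $N_1(S_1,1)=\{1\}$, so the tuple $(1,2)$ survives, as it should since $|R|=3$. Note that $N_1(R,1)=\{0,1\}$ has even size: each $U_k$ must be computed after the previous constraint has been added.
\end{example}

\begin{algorithm}[H]
\caption{$\mathsf{Parity}(\cP)$}\label{alg:parity}
\begin{algorithmic}[1]
\State $F\gets$ a frame of $H^n$
\State \textbf{for each} constraint $C$ of $\cP$ \textbf{do} $F\gets\Add(F,C)$
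\For{$k=n,n-1,\dots,1$}
  \State $U\gets\{a\in H\mid F(k,a,b)\ne\bot\text{ for an odd number of }b\in H\}$
  \State $F\gets\Add(F,\;x_k\in U)$
\EndFor
\State \textbf{return} $0$ if all entries of $F$ are $\bot$, and $1$ otherwise
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{the:main}]
Run Algorithm~\ref{alg:parity} on an instance $\cP$ with solution set $R$. For line 1, fix $c\in H$, let $\be_{i,a}$ have $a$ in position $i$ and $c$ elsewhere, and put $F(i,a,b)=(\be_{i,a},\be_{i,b})$. This takes time $O(n^2)$. The solution set of any subset of the constraints is invariant. So by Proposition~\ref{pro:add}, line 2 produces a frame of $R=S_n$ in time $O(mn^2)$.

Suppose that round $k$ starts with a frame of the invariant relation $S_k$. Then line 4 computes $U_k$. By Lemma~\ref{lem:odd}(b) and Proposition~\ref{pro:add}, line 5 produces a frame of $S_{k-1}$ in time $O(n^2)$. After all $n$ rounds, that is, in time $O(n^3)$, we have a frame of $S_0$. The output is correct by Lemma~\ref{lem:odd}(a).
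\end{proof}

\subsection{Adding a constraint}\label{sec:add}

The method of this subsection, a graph search on boundedly many coordinates using the maps $\bx\mapsto f(\bx,\bu,\bv)$, is due to Lagerkvist~\cite{Lag26}. We merge his two stages of search on tuples into one search on pairs.

\begin{proof}[Proof of Proposition~\ref{pro:add}]
If $S=\emptyset$, return $F$. Otherwise take a tuple $\bz\in S$ from $F$. Fix $i\in[n]$. It suffices to fill in the entries $(i,a,b)$ of the new frame in time $O(n)$.

Each entry $F(j,a,b)=(\bu,\bv)$ gives a map $t(\bx)=f(\bx,\bu,\bv)$, which we call a \emph{shift of level $j$}. A \emph{move} replaces an $i$-pair $(\bx,\by)$ of $S$ by
\[
(t(\bx),t(\by))\ \text{ for any shift $t$,}\qquad\text{or by}\qquad(\bx,t(\by))\ \text{ for a shift $t$ of level at least $i$.}
\]
There are $O(n)$ moves. Shifts act coordinatewise, so by Lemma~\ref{lem:shift} the result of a move is again an $i$-pair of $S$.

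Every $i$-pair $(\bx,\by)$ of $S$ can be reached from $(\bz,\bz)$ by moves. Indeed, suppose that $\bw,\bw'\in S$ agree on $[j-1]$. Then $F(j,\bw[j],\bw'[j])\ne\bot$, and by Lemma~\ref{lem:shift} the corresponding shift takes $\bw$ to a member of $S$ that agrees with $\bw'$ on $[j]$. Using this for $j=1,\dots,n$ with moves of the first kind takes $(\bz,\bz)$ to $(\bx,\bx)$. Using it for $j=i,\dots,n$ with moves of the second kind takes $(\bx,\bx)$ to $(\bx,\by)$.

Let $J$ consist of $i$ and the coordinates in the scope of $C$, and call $(\pr_J\bx,\pr_J\by)$ the \emph{trace} of $(\bx,\by)$. There are at most $|H|^{2r+2}=O(1)$ traces. The trace after a given move depends only on the trace before it, and can be computed in time $O(1)$.

Start a list $L$ with $(\bz,\bz)$. For each pair in $L$ in turn, and for each move, compute the resulting trace. If no pair in $L$ has that trace yet, perform the move on the full tuples and append the result to $L$. The list has $O(1)$ members, each costing $O(n)$ to create and $O(n)$ to process, so this takes time $O(n)$.

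At the end, the set of traces of $L$ contains the trace of $(\bz,\bz)$ and is closed under moves. Hence it contains the trace of every $i$-pair of $S$. The trace of a pair determines its type, and also whether both of its tuples satisfy $C$. Therefore, for each $a,b\in H$, we may take as the new entry $(i,a,b)$ any pair in $L$ of that type whose two tuples satisfy $C$, or $\bot$ if there is none.
\end{proof}

\begin{remark}\label{rem:oracle}
Frames only serve to speed up the algorithm. By Lemma~\ref{lem:odd}(b), $U_k$ is the projection of $S_{k-1}$ to coordinate $k$, so it is invariant. Singletons are invariant as well, because $f(a,a,a)=a$. Let $\cP_k$ be $\cP$ together with the constraints $x_j\in U_j$ for $j>k$; its solution set is $S_k$. To test whether $b\in N_k(S_k,a)$, take two copies of $\cP_k$ that share $x_1,\dots,x_{k-1}$, require the two copies of $x_k$ to equal $a$ and $b$, and ask whether this instance is satisfiable.

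Thus the parity is determined by $n|H|^2+1$ satisfiability tests for invariant constraints, each with at most $2n$ variables and $O(m+n)$ constraints. Lemma~\ref{lem:odd} and the polynomial-time algorithm of~\cite{BD06} therefore already give tractability. Using the $O(mn^2)$ decision algorithm of~\cite{Lag26} as a black box gives time $O(mn^3+n^4)$, which is still within the bound of Theorem~\ref{the:KB}.
\end{remark}

\begin{remark}
In~\cite{KB25} the parity algorithm is also stated for an arbitrary relation $R\in\SP\cH_2$ given by a \emph{witness function} $\omega$. For each value $a$ that occurs in coordinate $i$ of $R$, this provides a tuple $\omega(i,a)\in R$ with $i$th entry $a$, so that $\omega(i,a)$ and $\omega(i,b)$ agree on $[i-1]$ whenever $b\in N_i(R,a)$. The pairs $(\omega(i,a),\omega(i,b))$ that agree on $[i-1]$ form a frame in our sense and can be listed in time $O(n^2)$. Since Lemma~\ref{lem:odd} holds for every $R\in\SP\cH_2$, lines 3--7 of Algorithm~\ref{alg:parity} solve this version in time $O(n^3)$.
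\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
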